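# A short proof of the sharp Strichartz estimate for symmetric hyperbolic Schrödinger equations on tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Zheng proved the full range of Strichartz estimates, without $N^\varepsilon$ loss, for the symmetric hyperbolic Schrödinger equation on rectangular tori. They used Bourgain's major arc method. We give a short self-contained proof that needs no major arcs, Gauss sums, divisor bounds or decoupling. The size of the kernel is controlled by the shortest vector of a planar lattice, a union bound shows that this vector is rarely short, and the Euclidean $TT^*$ argument then applies. The proof also gives mixed-norm estimates. From one of them we deduce critical local well-posedness of the septic hyperbolic NLS on every rectangular two-torus, answering a question of Liu and Zheng.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$ and $e(y)=e^{2\pi iy}$, and consider on $\mathbb T^d$ the operator
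$$\Box=\theta_1\partial_{x_1}^2+\dots+\theta_d\partial_{x_d}^2,\qquad \theta_j\in\mathbb R\setminus\{0\}.$$
By rescaling, this covers all rectangular tori, rational or irrational. Implicit constants may depend on $d$, the $\theta_j$ and the Lebesgue exponents, but never on $N$ or on the data.

The main theorem of Liu and Zheng [LZ, Theorem 1.1] is the following.

**Theorem 1.** *Let $d$ be even, and let exactly half of the $\theta_j$ be positive. If $2\le p\le\infty$, $N\ge1$, and $\hat\phi$ is supported in $[-N,N]^d$, then*
$$\|e^{it\Box}\phi\|_{L^p([0,1]\times\mathbb T^d)}\lesssim\Big(N^{\frac d2-\frac{d+2}p}+N^{\frac d4-\frac d{2p}}\Big)\|\phi\|_{L^2}.$$

In [LZ] this is stated for $P_{\le N}\phi$ with $\phi\in L^2$ arbitrary, which is equivalent. The decisive exponent is $p_*=2(d+4)/d$, at which the two terms are equal.

### Previous results

Godet and Tzvetkov [GT] and Wang [W] proved the case $d=2$, $p=4$ on the square torus. Bourgain and Demeter [BD] used decoupling to prove Theorem 1 with an extra factor $N^\varepsilon$. Başakoğlu and Wang [BW] removed this factor for $p>p_*$, following Killip and Vişan [KV].

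To my knowledge, the only previous proof of the full statement is that of [LZ, §2], which adapts arguments from [B1] and [KV]. It has four stages:

1. It quotes Bourgain's pointwise bound for Weyl sums, and decomposes time into major arcs indexed by two dyadic parameters.
2. It takes the Fourier transform in time of each piece. This is controlled by high moments of a truncated divisor function and by the divisor bound.
3. It upgrades the resulting restricted-type estimates by an atomic decomposition.
4. It sums the pieces, transfers the result to general $\theta_j$ by a lemma of [KV], and applies $TT^*$.

### What is new

We prove Theorem 1 without decomposing the kernel into arcs and without using any cancellation in time. The whole proof is Section 2. The only results it quotes, beyond basic analysis, are Poisson summation and the Riesz–Thorin theorem.

The reason for the simplification is as follows. At $p=p_*$, if the major arcs are estimated by size alone, each of the roughly $\log N$ dyadic ranges of denominators contributes the same amount. The divisor estimates in [LZ] make this sum converge. However, the different ranges correspond to different *heights* of the kernel, so a weak Lebesgue norm does not add them up. A weak norm is all that $TT^*$ requires.

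The argument gives a more general statement at no extra cost.

**Theorem 2.** *Let $d\ge1$, and let the $\theta_j$ be any nonzero reals. Let $2<q<\infty$ and $2<r\le\infty$, and put $\sigma=d(\frac12-\frac1r)$. If $N\ge1$ and $\hat\phi$ is supported in $[-N,N]^d$, then*
$$\|e^{it\Box}\phi\|_{L^q([0,1];L^r(\mathbb T^d))}\lesssim\big(N^{\sigma-2/q}+N^{\sigma/2}\big)\|\phi\|_{L^2}.$$

For $2<p<\infty$, Theorem 1 is the case $q=r=p$. For $p=2$ it is Plancherel's theorem, and for $p=\infty$ it is the Cauchy–Schwarz inequality. Hölder's inequality between the exponents $2$, $p_*$ and $\infty$ shows that the constant in Theorem 1 can be taken independent of $p$.

The case $(d,q,r)=(2,4,\infty)$ has the following consequence, proved in Section 3.

**Theorem 3.** *Let $d=2$, and let $\theta_1,\theta_2$ be any nonzero reals. For every $\phi\in H^{2/3}(\mathbb T^2)$ there is $T>0$ such that*
$$i\partial_tu+\Box u=\pm|u|^6u,\qquad u(0)=\phi,$$
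*has a unique solution in $C([0,T];H^{2/3})\cap L^6([0,T];L^\infty)$. The same $T$ works for all data in a neighbourhood of $\phi$, and the solution map is Lipschitz there.*

Liu and Zheng proved local well-posedness at this critical regularity for the hyperbolic equation on rational tori [LZ, Theorem 1.3]. They used refined bilinear estimates and $U^p$, $V^p$ spaces, and they asked about irrational tori [LZ, Remark 1.7]. Theorem 3 answers that question for the septic equation. We do not treat their ill-posedness results or the Davey–Stewartson system.

### Sources of the ideas

The ingredients are classical, and the contribution is the observation that they suffice.

- Bounding quadratic exponential sums by Weyl differencing and the geometry of numbers goes back to Davenport [D]. See Götze [G] for theta series and [DGGM] for Strichartz estimates.
- The fourth-power tail of theta sums expressed by Lemma 4 is familiar from their value distribution theory; see Marklof [M].
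- The $TT^*$ argument is the Euclidean one [GV], with the weak Young inequality in place of the Hardy–Littlewood–Sobolev inequality.
- Mixed-norm estimates on irrational tori were derived from moments of Weyl sums in [B2], [GOW] and [S]. The use of strong moments loses a logarithm on the line $\sigma q=4$; see [GOW, §2].
- Solving NLS in $C_tH^s\cap L^q_tL^\infty_x$ is a standard scheme; see [BGT].

## 2. Proof of Theorems 1 and 2

Fix $N\ge1$. For $t,x\in\mathbb R$, define
$$G(t,x)=\sum_{n\in\mathbb Z}e^{-\pi n^2/N^2}\,e\big(nx+\tfrac12tn^2\big),\qquad
\Lambda_t=\Big\{\Big(\frac hN,\;N(k-ht)\Big):h,k\in\mathbb Z\Big\}.$$
Then $\Lambda_t$ is a lattice of covolume $1$ in $\mathbb R^2$. Let $\delta(t)$ be the length of its shortest nonzero vector. The function $\delta$ is $1$-periodic. It is measurable, being an infimum of countably many continuous functions.

**Lemma 4.**

(a) *For all $t$ and $x$, we have $|G(t,x)|^2\le 6N/\delta(t)$.*

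(b) *We have $\delta(t)\ge1/N$ for all $t$, and $|\{t\in[0,1]:\delta(t)<\varepsilon\}|\le2\varepsilon^2$ for all $\varepsilon>0$.*

*Proof.* (a) Expand $|G|^2$ as a sum over pairs $(n,m)$, and put $h=n-m$ and $y=(n+m)/2$. This gives
$$|G(t,x)|^2=\sum_{h\in\mathbb Z}e^{-\pi h^2/(2N^2)}e(hx)\sum_{y\in\mathbb Z+h/2}e^{-2\pi y^2/N^2}e(hty).$$
By Poisson summation, the inner sum equals $\frac N{\sqrt2}\sum_{k\in\mathbb Z}(-1)^{hk}e^{-\pi N^2(k-ht)^2/2}$. Hence
$$|G(t,x)|^2\le\frac N{\sqrt2}\sum_{w\in\Lambda_t}e^{-\pi|w|^2/2}.\tag{1}$$

Write $\delta=\delta(t)$. A shortest vector is primitive, so it extends to a basis of $\Lambda_t$. After a rotation we may take this basis to be $(\delta,0)$ and $(b,1/\delta)$, with $|b|\le\delta/2$. Minimality gives $\delta^2\le\delta^2/4+\delta^{-2}$, so $\delta\le\sqrt2$.

The sum of $e^{-\pi y^2/2}$ over any arithmetic progression of step $\ell$ is at most $1+\sqrt2/\ell$. Indeed, each superlevel set of this function is an interval $I$, which contains at most $1+|I|/\ell$ points of the progression. Integrating over the levels in $(0,1)$ gives the bound, since $\int e^{-\pi y^2/2}dy=\sqrt2$.

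The points of the rotated lattice are $(m\delta+nb,\;n/\delta)$ with $m,n\in\mathbb Z$. Summing in (1) first over $m$ and then over $n$, we get
$$|G(t,x)|^2\le\frac N{\sqrt2}\Big(1+\frac{\sqrt2}\delta\Big)\big(1+\sqrt2\,\delta\big)\le\frac{6N}\delta .$$

(b) A nonzero vector of $\Lambda_t$ has length at least $1/N$ if $h\ne0$, and at least $N\ge1$ if $h=0$. This proves the first claim.

For the second, we may assume $\varepsilon\le1$. If $\delta(t)<\varepsilon$, then there is an integer $h$ with $1\le h<\varepsilon N$ and $\operatorname{dist}(ht,\mathbb Z)<\varepsilon/N$. There are at most $\varepsilon N$ such integers. For each one, the last condition holds on a subset of $[0,1]$ of measure at most $2\varepsilon/N$. ∎

The next lemma is a case of the textbook weak Young inequality [LL, §4.3]. We include a proof for completeness.

**Lemma 5.** *Let $2<q<\infty$ and $B>0$. Suppose that $\kappa:\mathbb R\to[0,\infty)$ is measurable and that $|\{\kappa>\lambda\}|\le(B/\lambda)^{q/2}$ for all $\lambda>0$. Then for every measurable $f\ge0$,*
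$$\iint\kappa(t-s)f(t)f(s)\,ds\,dt\lesssim B\,\|f\|_{L^{q'}}^2 .$$

*Proof.* Normalize so that $B=\|f\|_{L^{q'}}=1$. For $j\in\mathbb Z$ let $E_j=\{2^j\le f^{q'}<2^{j+1}\}$, so that $\sum_j2^j|E_j|\le1$. For every $\lambda>0$ we have $\kappa\le\lambda+(\kappa-\lambda)_+$ and
$$\int(\kappa-\lambda)_+=\int_\lambda^\infty|\{\kappa>\tau\}|\,d\tau\lesssim\lambda^{1-q/2}.$$
So the contribution of $E_j\times E_l$ to the double integral is
$$\lesssim2^{(j+l)/q'}\Big(\lambda\,|E_j||E_l|+\lambda^{1-q/2}\min(|E_j|,|E_l|)\Big).$$
Choose $\lambda=2^{(j+l)/q}$ and sum over $j,l$. The total is
$$\lesssim\Big(\sum_j2^j|E_j|\Big)^2+\sum_j|E_j|\sum_{l\le j}2^{(j+l)/2}\lesssim1.\qquad∎$$

**Proof of Theorem 2.** Put $\alpha_j=-4\pi\theta_j$, so that $e^{it\Box}$ has symbol $e(\frac t2\sum_j\alpha_jn_j^2)$. Let $M$ be the Fourier multiplier with symbol $e^{-\pi|n|^2/(2N^2)}$, and let $U(t)=e^{it\Box}M$. Since $\hat\phi$ is supported in $[-N,N]^d$, we can write $\phi=M\psi$ with $\|\psi\|_2\le e^{\pi d/2}\|\phi\|_2$. It therefore suffices to prove
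$$\|U(t)\psi\|_{L^q([0,1];L^r)}\lesssim B^{1/2}\|\psi\|_2,\qquad\text{where } B=\max\big(N^{\sigma},N^{2\sigma-4/q}\big).\tag{2}$$

*Step 1: a fixed-time bound.* Let $\rho(t)=\min_j\delta(\alpha_jt)$. The operator $U(t)U(s)^*$ is convolution with $\prod_jG(\alpha_j(t-s),x_j)$. By Lemma 4(a), its $L^1\to L^\infty$ norm is at most $(6N/\rho(t-s))^{d/2}$. Its $L^2\to L^2$ norm is at most $1$. By Riesz–Thorin, for $s,t\in[0,1]$,
$$\|U(t)U(s)^*\|_{L^{r'}\to L^r}\lesssim\kappa(t-s),\qquad\text{where }\kappa(t)=\Big(\frac N{\rho(t)}\Big)^{\sigma}\mathbf 1_{[-1,1]}(t).\tag{3}$$

*Step 2: the distribution of $\kappa$.* Let $\mu(\varepsilon)=|\{t\in[-1,1]:\rho(t)<\varepsilon\}|$. By Lemma 4(b) and periodicity,
$$\mu(\varepsilon)\le 4\varepsilon^2\sum_j\frac{\lceil|\alpha_j|\rceil}{|\alpha_j|}.$$
Thus $\mu(\varepsilon)\lesssim\min(1,\varepsilon^2)$. Also $\mu(\varepsilon)=0$ for $\varepsilon\le1/N$.

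Put $a=\sigma q/2>0$. (In the decisive case $q=r=p_*$, we have $a=2$.) The bounds just obtained give $\mu(\varepsilon)\lesssim\varepsilon^a$ if $a\le2$, and $\mu(\varepsilon)\lesssim N^{a-2}\varepsilon^a$ if $a>2$. Hence, for all $\lambda>0$,
$$|\{\kappa>\lambda\}|=\mu\big(N\lambda^{-1/\sigma}\big)\lesssim\max\big(N^a,N^{2a-2}\big)\,\lambda^{-q/2}=(B/\lambda)^{q/2}.\tag{4}$$

*Step 3: $TT^*$.* Let $F$ be a bounded measurable function on $[0,1]\times\mathbb T^d$. By (3), (4) and Lemma 5,
$$\begin{aligned}
\Big\|\int_0^1U(t)^*F(t)\,dt\Big\|_2^2&=\int_0^1\!\!\int_0^1\big\langle U(t)U(s)^*F(s),F(t)\big\rangle\,ds\,dt\\
&\lesssim\int_0^1\!\!\int_0^1\kappa(t-s)\,\|F(s)\|_{r'}\|F(t)\|_{r'}\,ds\,dt\;\lesssim\;B\,\|F\|_{L^{q'}_tL^{r'}_x}^2.
\end{aligned}$$
This is the dual form of (2). Theorem 2 follows, and with it Theorem 1. ∎

**Remark.** The usual examples show that both terms in Theorem 2 are needed in general. If $\hat\phi$ is the indicator of $[-N,N]^d\cap\mathbb Z^d$, then $|e^{it\Box}\phi|\gtrsim N^d$ for $|x|\ll N^{-1}$ and $|t|\ll N^{-2}$. This forces the term $N^{\sigma-2/q}$.

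Now let $\theta=(1,\dots,1,-1,\dots,-1)$, with $d/2$ signs of each kind, and let $\hat\phi$ be the indicator of $\{(m,m):m\in[-N,N]^{d/2}\cap\mathbb Z^{d/2}\}$. The solution is stationary, and it has size $\gtrsim N^{d/2}$ on a set of measure $\gtrsim N^{-d/2}$. This forces the term $N^{\sigma/2}$.

## 3. Application: the septic equation

This section is not needed for Theorem 1. Let $d=2$ and write $H=H^{2/3}(\mathbb T^2)$. Theorem 2 with $(q,r)=(4,\infty)$ gives
$$\|e^{it\Box}\phi\|_{L^4([0,1];L^\infty)}\lesssim N^{1/2}\|\phi\|_2\qquad\text{if }\operatorname{supp}\hat\phi\subset[-N,N]^2.\tag{5}$$

For free waves $u_j$ with frequencies at most $N_j$, it follows at once that
$$\|u_1u_2u_3\|_{L^2_{t,x}}\le\|u_1\|_{L^\infty_tL^2_x}\|u_2\|_{L^4_tL^\infty_x}\|u_3\|_{L^4_tL^\infty_x}\lesssim N_2^{1/2}N_3^{1/2}\prod_{j=1}^3\|u_j(0)\|_2 .$$
This is the free-wave form of the key trilinear estimate of [LZ, §4.2], which was proved there for rational tori. For Theorem 3, a linear estimate is enough.

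**Lemma 6.** *For all $\phi\in H$, we have $\|e^{it\Box}\phi\|_{L^6([0,1];L^\infty)}\lesssim\|\phi\|_H$.*

*Proof.* For $j\ge0$, let $\phi_j$ be the part of $\phi$ with frequencies $2^j\le(1+|n|^2)^{1/2}<2^{j+1}$. Put $c_j=2^{2j/3}\|\phi_j\|_2$ and $f_j(t)=\|e^{it\Box}\phi_j\|_\infty$. Then $\|c\|_{\ell^2}\approx\|\phi\|_H$. By Cauchy–Schwarz and by (5),
$$\|f_j\|_{L^\infty}\lesssim2^{j/3}c_j,\qquad\|f_j\|_{L^4([0,1])}\lesssim2^{-j/6}c_j .$$

Let $j_1\le\dots\le j_6$. Put the first two factors in $L^\infty$ and the other four in $L^4$. Since $j_1+2j_2\le j_3+j_4+j_5$, we get
$$\int_0^1f_{j_1}\cdots f_{j_6}\,dt\lesssim2^{(2j_1+2j_2-j_3-j_4-j_5-j_6)/6}\,c_{j_1}\cdots c_{j_6}\le2^{-(j_6-j_1)/6}\,c_{j_1}\cdots c_{j_6}.$$
Given $j_1=j$ and $j_6=j+m$, there are at most $(m+1)^4$ choices of the other indices. Therefore
$$\int_0^1\Big(\sum_jf_j\Big)^6dt\lesssim\|c\|_{\ell^\infty}^4\sum_{m\ge0}(m+1)^42^{-m/6}\sum_jc_jc_{j+m}\lesssim\|c\|_{\ell^2}^6.\qquad∎$$

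**Proof of Theorem 3.** For $0<T\le1$, let $X_T=C([0,T];H)\cap L^6([0,T];L^\infty)$, with the sum of the two norms. By Lemma 6 and Minkowski's inequality, uniformly in $T$,
$$\|e^{it\Box}\phi\|_{X_T}\lesssim\|\phi\|_H,\qquad\Big\|\int_0^te^{i(t-s)\Box}F(s)\,ds\Big\|_{X_T}\lesssim\|F\|_{L^1([0,T];H)}.\tag{6}$$

We use the standard product inequality
$$\|fg\|_H\lesssim\|f\|_\infty\|g\|_H+\|f\|_H\|g\|_\infty .$$
It follows directly from the equivalence $\|f\|_H^2\approx\|f\|_2^2+\int_{\mathbb R^2}\|f(\cdot+y)-f\|_2^2\,|y|^{-10/3}\,dy$.

For $0<\eta\le A$, consider the closed set
$$D=\{u\in X_T:\ \|u\|_{L^\infty_tH}\le2A,\ \ \|u\|_{L^6_tL^\infty_x}\le2\eta\}.$$
Write $\mathcal N(u)=|u|^6u=u^4\bar u^3$. Repeated use of the product inequality, followed by Hölder's inequality in time, gives for $u,v\in D$
$$\|\mathcal N(u)\|_{L^1_tH}\lesssim A\eta^6,\qquad\|\mathcal N(u)-\mathcal N(v)\|_{L^1_tH}\lesssim A\eta^5\|u-v\|_{X_T}.\tag{7}$$

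Given $\phi$, choose $A>\|\phi\|_H$. Next choose $\eta\le A$ so that $A\eta^5$ is sufficiently small in terms of the constants in (6) and (7). By Lemma 6, we may then choose $T$ so that $\|e^{it\Box}\phi\|_{L^6([0,T];L^\infty)}<\eta$. Define
$$\Phi(u)(t)=e^{it\Box}\phi\mp i\int_0^te^{i(t-s)\Box}\mathcal N(u(s))\,ds .$$
By (6) and (7), for $u,v\in D$ the integral term has $X_T$ norm at most $\eta$, and $\|\Phi(u)-\Phi(v)\|_{X_T}\le\frac12\|u-v\|_{X_T}$. So $\Phi$ is a contraction of $D$ into itself, and its fixed point is a solution.

By Lemma 6, the two strict inequalities imposed on $\phi$ persist in an $H$-neighbourhood of $\phi$. Solutions $u,v\in D$ with data in this neighbourhood satisfy
$$\|u-v\|_{X_T}\le C\|u(0)-v(0)\|_H+\tfrac12\|u-v\|_{X_T},$$
which gives Lipschitz dependence.

Finally, let $u,v\in X_T$ be any two solutions with the same data. Let $A>0$ bound their $L^\infty_tH$ norms, and choose $\eta$ as above. Split $[0,T]$ into finitely many intervals on which both $L^6_tL^\infty_x$ norms are at most $\eta$. Applying (6) and (7) on these intervals in turn gives $u=v$. ∎
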